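\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lp}{\ell}
\newcommand{\nl}{\mathsf{n}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Masulovic}{Ma\v{s}ulovi\'c}
\newcommand{\Nesetril}{Ne\v{s}et\v{r}il}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Homomorphism homogeneous oriented graphs with loops]{The classification of homomorphism homogeneous oriented graphs with loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A digraph is homomorphism homogeneous if each homomorphism between its finite induced subgraphs is the restriction of an endomorphism. Pavlica, Pech, and Pech classified the countable loopless oriented graphs with this property and asked what happens when loops are allowed. We answer this question, with no assumption on connectivity or on the position of the loops. This completes the classification of the countable homomorphism homogeneous digraphs with an antisymmetric arc relation. We also determine which of them are polymorphism homogeneous, and we show that the finite ones can be recognized in polynomial time.
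\end{abstract}
\maketitle

\section{Introduction}

A relational structure is \emph{homogeneous}, in the sense of Fra\"\i{}ss\'e, when the isomorphisms between its finite substructures extend to automorphisms. Cameron and \Nesetril{} \cite{CN} proposed to ask instead that homomorphisms between finite substructures extend to endomorphisms. Such structures are called \emph{homomorphism homogeneous} (HH). For one binary relation, the prospects of a classification depend on whether arcs may run in both directions. If they may, then recognizing the finite HH structures is coNP-complete \cite{RS,MNS}. For antisymmetric relations, on the other hand, many special cases have been settled. These are the reflexive and the strict posets (\Masulovic{} \cite{Mas07}, Cameron and Lockett \cite{CL}), the finite and the countable tournaments with loops allowed \cite{IMR,FPP}, and the finite oriented graphs that are reflexive, loopless, or disconnected \cite{Mas15}. Most recently, Pavlica, Pech, and Pech \cite{PPP} classified all countable loopless HH oriented graphs.

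The last section of \cite{PPP} asks for the classification with loops allowed. The cores on which that paper relies are of no help here, since a single loop is a retract. Its authors announce, without proof, that apart from the reflexive triangle only transitive relations arise (this has to be read for weakly connected graphs). For the remaining transitive case they point to a list of minimal obstructions to extending homomorphisms in the thesis of M.~Pech \cite{Pech}.

In this paper we solve the problem. Theorem~\ref{nontrans} lists the non-transitive countable HH oriented graphs with at least one loop, and Theorem~\ref{main} lists the transitive ones. Together with \cite{PPP}, they cover all countable HH digraphs with an antisymmetric arc relation. Mixing looped and loopless vertices has an effect that is absent for posets: there are infinite families of classes, indexed by Young diagrams and by their analogues over the ordinals up to $\omega+1$. We determine the range of these diagrams (Proposition~\ref{range}). Although the obstructions to homomorphism homogeneity have unbounded size, the finite HH oriented graphs can be recognized in polynomial time (Theorem~\ref{poly}). So they admit a \emph{catalogue} in the sense of \cite{MNS}, that is, a finite list of polynomially decidable classes.

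A structure is \emph{polymorphism homogeneous} (PH) if all its finite direct powers are HH. The countable PH structures are known among posets \cite{PP}, tournaments with loops allowed \cite{FPP}, and loopless oriented graphs \cite{PPP}. Theorem~\ref{ph} settles all remaining antisymmetric relations.

We now fix our terminology. An \emph{oriented graph} $\Gamma$ is a set $V$ with an antisymmetric relation $\to$. A vertex $v$ with $v\to v$ is called \emph{looped}, or simply a \emph{loop}. We write $L$ for the set of loops and $N$ for the set of loopless vertices. For sets of vertices, $X\to Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$. Subgraphs are induced, components are weakly connected components, and countable includes finite. A \emph{tournament} is an oriented graph in which any two distinct vertices are adjacent. A \emph{local homomorphism} of $\Gamma$ is a homomorphism from a finite subgraph of $\Gamma$ to $\Gamma$. A countable graph is HH if and only if every local homomorphism extends to any one further vertex. The \emph{dual} of $\Gamma$ is obtained by reversing all arcs.

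We write $\Gamma+\Delta$ for the disjoint union and $m\cdot\Gamma$ for the disjoint union of $m\le\omega$ copies of $\Gamma$. The ordinal sum $\Gamma\oplus\Delta$ arises from $\Gamma+\Delta$ by adding all arcs from $\Gamma$ to $\Delta$. By Lachlan's theorem \cite{Lac}, the countable homogeneous loopless tournaments are the single vertex $I_1$, the cyclic triangle $C_3$, the strict chain $\bQ$, the circular tournament $S(2)$, and the generic tournament $T^\infty$. Adding all loops to $I_1$ and $C_3$ gives $I_1^\circ$ and $C_3^\circ$. From \cite[Section 2 and Theorem 4.4]{PPP} we use two facts. A countable loopless HH oriented graph whose components are tournaments is of the form $m\cdot T$, with $T$ from Lachlan's list. The finite loopless HH oriented graphs are the graphs $m\cdot I_1$ and $m\cdot C_3$.

Sections~\ref{sec:non} and~\ref{sec:trans} treat the non-transitive and the transitive HH graphs. Section~\ref{sec:ph} is about polymorphism homogeneity and Section~\ref{sec:fin} about finite graphs. In Section~\ref{sec:disc} we examine the parameters of the classification.

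\section{Non-transitive homomorphism homogeneous oriented graphs}\label{sec:non}

We distinguish cases according to the kinds of arcs that meet the loops. We begin with two observations on components.

\begin{lemma}\label{comp}
Let $K$ be a component of an HH oriented graph that has a loop outside $K$. Then $K$ is a tournament.
\end{lemma}
\begin{proof}
If $x,y\in K$ are distinct and non-adjacent, then fixing $x$ and sending $y$ to that loop is a local homomorphism. It has no extension, because an endomorphism maps $K$ into a single component.
\end{proof}

\begin{lemma}\label{split}
Let $\Gamma$ be a countable HH oriented graph with a loop, in which no arc joins a loop to a loopless vertex. Then $\Gamma\cong P+m\cdot T$, where $P$ is reflexive and HH, $m\ge0$, and $T$ is from Lachlan's list.
\end{lemma}
\begin{proof}
Endomorphisms preserve $L$, so $L$ induces an HH graph $P$. The set $N$ is a union of components, which are tournaments by Lemma~\ref{comp}. Extend a local homomorphism of $N$ to an endomorphism of $\Gamma$. Each component that meets the domain is mapped into $N$, and on the other components we may use the identity instead. So $N$ induces an HH graph, which is of the form $m\cdot T$ by \cite{PPP}.
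\end{proof}

Note that if $x\to y\to z$ and $x\not\to z$, then $x,y,z$ are distinct. A \emph{cyclic triangle} consists of distinct vertices $a\to b\to c\to a$, looped or not.

\begin{lemma}\label{mixed}
Let $\Gamma$ be an HH oriented graph in which some arc joins a loop to a loopless vertex, but no arc joins two distinct loops. Then $\Gamma$ is transitive.
\end{lemma}
\begin{proof}
By duality we may assume that $o\to d$ with $o\in L$ and $d\in N$. Suppose that $x\to y\to z$ and $x\not\to z$. If $x$ is loopless, then $x\mapsto d$, $z\mapsto o$ is a local homomorphism. The image $w$ of $y$ under an extension satisfies
\begin{equation}\label{tri}
d\to w\to o,\qquad w\notin\{d,o\}.
\end{equation}
If $y$ is a loop, then $x$ is loopless and $w$ is a loop, so \eqref{tri} yields an arc between distinct loops. Hence transitivity never fails at a looped middle vertex. In particular, no cyclic triangle contains a loop, and \eqref{tri} is impossible.

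It follows that $x$ is a loop and that $x$ and $z$ are non-adjacent. Extending $d\mapsto z$ to $o$, we find a loop $o'$ with $o'\to z$. Clearly $o'\ne x$. Both $(x,z)\mapsto(x,o')$ and $(x,z)\mapsto(o',x)$ are local homomorphisms, so there are $u,u'$ with $x\to u\to o'\to u'\to x$. Transitivity at the loops $o'$ and $x$ gives $u\to u'\to u$. Thus $u=u'$, so $u=x$, and $x\to o'$ is an arc between distinct loops, a contradiction.
\end{proof}

\begin{lemma}\label{triangle}
Let $\Gamma$ be a non-transitive HH oriented graph with an arc between two distinct loops. Then every cyclic triangle is a component, and every arc between distinct loops lies in a component isomorphic to $C_3^\circ$.
\end{lemma}
\begin{proof}
Let $p\to q$ be any arc between distinct loops. Let $a\to b\to c\to a$ be a cyclic triangle, and suppose that $b\to d$ for a vertex $d$ outside it.

If $a\not\to d$ and $c\not\to d$, then $(a,c,d)\mapsto(q,q,p)$ is a local homomorphism. If $d\not\to c$, then $(a,c,d)\mapsto(q,p,q)$ is one. In either case an extension has to map $b$ to $q$, which forces $q\to p$. Therefore $d\to c$ and $a\to d$. Applying this conclusion to the arc $a\to d$ in place of $b\to d$ gives $d\to b$, a contradiction. By symmetry and duality the triangle is a component.

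Now let $x\to y\to z$ and $x\not\to z$. Extending $(x,z)\mapsto(q,p)$ gives a cyclic triangle $p\to q\to w\to p$. Extending $(p,w)\mapsto(q,p)$ to the loop $q$ gives a loop $w'$ with $q\to w'\to p$. Since the triangle is a component, $w'=w$.
\end{proof}

\begin{theorem}\label{nontrans}
A countable non-transitive oriented graph with at least one loop is homomorphism homogeneous if and only if it or its dual is isomorphic to one of the following:
\begin{enumerate}[label=(\arabic*)]
\item $l\cdot I_1^\circ+m\cdot T$, where $l,m\ge1$ and $T\in\{C_3,S(2),T^\infty\}$,
\item $k\cdot C_3^\circ+l\cdot I_1^\circ+\Delta$, where $k\ge1$, $l\ge0$, and $\Delta$ is one of
\[
m\cdot I_1,\quad m\cdot C_3,\quad m\cdot\bQ,\quad m\cdot(I_1^\circ\oplus I_1),\quad
m\cdot(I_1^\circ\oplus\bQ)+m'\cdot(I_1^\circ\oplus\bQ_{\ge0}),
\]
with $m,m'\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Gamma$ be HH. If no arc joins distinct loops, then Lemmas~\ref{mixed} and~\ref{split} give (1). Otherwise Lemma~\ref{triangle} gives $\Gamma=k\cdot C_3^\circ+\Gamma_0$, where $k\ge1$ and $\Gamma_0$ has no arc between distinct loops. By Lemma~\ref{comp}, each component of $\Gamma_0$ is a tournament, and so has at most one loop. If no arc joins a loop to a loopless vertex, then Lemma~\ref{split} applies. As cyclic triangles are components, we get $\Delta=m\cdot T$ with $T\in\{I_1,C_3,\bQ\}$.

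In the remaining case we may assume that $o\to d$ with $o\in L$ and $d\in N$. Since $d$ can be mapped anywhere, every loopless vertex has a looped in-neighbour. So each non-trivial component of $\Gamma_0$ is of the form $I_1^\circ\oplus K$. Here $K$ is a loopless tournament without cyclic triangles, that is, a strict chain. Suppose that some such $K$ has two vertices. Then every loopless vertex has an out-neighbour, so no $K$ has a maximum. In particular there are loopless vertices $x\to y\to z$ in one $K$. Mapping $(x,z)$ to an arbitrary arc between loopless vertices shows that every $K$ is dense. Thus every $K$ is isomorphic to $\bQ$ or to $\bQ_{\ge0}$, and we arrive at (2).

For the converse, note that all components are tournaments. So it suffices to extend to $K$ any homomorphism $f$ from a non-empty finite subset of a component $K$ to a component $K'$. If the image of $f$ is a single loop, we extend $f$ by a constant. Assume that it is not.

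Let $K'=C_3^\circ$. If $K$ is a triangle, then $f$ is total, or it maps an arc onto an arc and extends along the cycle. If $K$ is a chain, then the image of $f$ is a reflexive two-element chain, and $f$ extends to a monotone map onto it.

If $K'\ne C_3^\circ$, then the image of $f$ contains a loopless vertex. So $K$ and $K'$ are copies of one homogeneous loopless tournament, in which case we are done, or both are ordinal sums occurring in $\Delta$. In the latter case let $x$ be the least vertex with a loopless image. Send everything below $x$ to the loop of $K'$. The final segments starting at $x$ and at $f(x)$ are both single points or both copies of $\bQ_{\ge0}$, so the rest of $f$ extends to an isomorphism between them.
\end{proof}

\section{Transitive homomorphism homogeneous oriented graphs}\label{sec:trans}

In this section $\Gamma$ is a countable transitive oriented graph. We write $x<y$ if $x\to y$ and $x\ne y$. The words \emph{below}, \emph{above}, and \emph{between} refer to this strict order. Thus $\Gamma$ is a poset in which some elements carry loops. A \emph{fork} is an antichain with two elements. A set of vertices is a \emph{forest} if none of its elements lies above a fork in it. It is \emph{upward directed} if for any $x,y$ in it, it contains some $w$ with $\{x,y\}\to w$. \emph{Dual forests} and \emph{downward directed} sets are defined dually.

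Our plan is to split homomorphism homogeneity into three conditions, on upper bounds, lower bounds, and midpoints, and to solve each of them.

\subsection*{Cuts and patterns}
Let $X,Y$ be finite, possibly empty sets of vertices with $X\to Y$. An \emph{interpolant} of $(X,Y)$ is a vertex $w$ with $X\to w\to Y$. We call $(X,Y)$ a \emph{cut} if $X$ and $Y$ are antichains, $X<Y$, and neither side consists of a single loop. The interpolants of a cut are its \emph{midpoints}, the vertices $v$ with $X<v<Y$.

Passing to the maximal elements of $X$ and the minimal elements of $Y$ does not change the interpolants. After this reduction, either one side is a single loop, which is then an interpolant, or we have a cut.

A set with $a$ loops and $b$ loopless vertices has the \emph{pattern} $\lp^a\nl^b$. For patterns we write $\sigma\preceq\sigma'$ if both are empty, or if both are non-empty and $\sigma$ has at most as many letters, and at most as many letters $\nl$, as $\sigma'$. Sets are compared through their patterns.

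\begin{definition}
A pair of patterns $(\sigma,\tau)$ \emph{occurs at} a vertex $v$ if $v$ is a midpoint of a cut $(X,Y)$ with $\sigma\preceq X$ and $\tau\preceq Y$. The pair is \emph{filled} if all $X\to Y$ with $X\preceq\sigma$ and $Y\preceq\tau$ have an interpolant. It is \emph{loop-filled} if they all have a looped interpolant.
\end{definition}

By the reduction above, the last two properties need only be checked on cuts. The next lemma is the usual one-point extension criterion. It is of the same nature as the obstruction lists of \cite{Pech,FPP}, and we claim no novelty for it.

\begin{lemma}\label{crit}
$\Gamma$ is HH if and only if every pair of patterns that occurs at some vertex is filled, and every pair that occurs at a loop is loop-filled.
\end{lemma}
\begin{proof}
Let $\Gamma$ be HH, let $v$ be a midpoint of a cut $(X',Y')$, and let $(X,Y)$ be a cut with $X\preceq X'$ and $Y\preceq Y'$. There are bijections from subsets of $X'$ and $Y'$ onto $X$ and $Y$ that take loops to loops. Together they form a local homomorphism. The image of $v$ under an extension is an interpolant of $(X,Y)$, and it is looped if $v$ is.

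Conversely, let $f$ be a local homomorphism with domain $A$, and let $v\notin A$. Let $X$ be the set of maximal elements of $f[\{a\in A\mid a<v\}]$, and let $Y$ be the set of minimal elements of $f[\{a\in A\mid a>v\}]$. Then $X\to Y$. We need an interpolant that is looped if $v$ is. If $X$ or $Y$ is a single loop, we take it. Otherwise choose one preimage below $v$ for each element of $X$, and one above $v$ for each element of $Y$. These form a cut $(X',Y')$ with midpoint $v$ such that $X\preceq X'$ and $Y\preceq Y'$, so the hypothesis applies.
\end{proof}

We denote by (Up), (Down), and (Mid) the condition of Lemma~\ref{crit} restricted to pairs $(\sigma,\emptyset)$, to pairs $(\emptyset,\tau)$, and to \emph{two-sided} pairs, in which both patterns are non-empty. So $\Gamma$ is HH if and only if it satisfies all three.

We call the patterns $\nl$ and $\lp\lp$ \emph{basic}. The \emph{rank} of a non-empty pattern other than $\lp$ is the ordinal given by
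\[
\rk(\nl)=1,\qquad \rk(\lp^k)=k\ \ (k\ge2),\qquad \rk(\lp^k\nl)=\omega\ \ (k\ge1),
\]
and by $\rk(\sigma)=\omega+1$ if $\sigma$ has at least two letters $\nl$. The rank is monotone with respect to $\preceq$. A two-sided cut $(X,Y)$ has the rank $(\rk X,\rk Y)$. The following lemma extends the familiar induction behind the Riesz interpolation property.

\begin{lemma}\label{ind}
Let $\sigma$ be a non-empty pattern and $\tau$ any pattern. The following statements and their duals hold.
\begin{enumerate}[label=(\alph*)]
\item If $(\alpha,\tau)$ is loop-filled for every basic $\alpha\preceq\sigma$, then $(\sigma,\tau)$ is loop-filled.
\item If $(\sigma,\tau)$ is filled and $2\le\rk\sigma'\le\rk\sigma$, then $(\sigma',\tau)$ is filled.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\{x_1,\dots,x_s\}\to Y$ with $s\ge2$, put $w_1=x_1$ and let $w_i$ be an interpolant of $(\{w_{i-1},x_i\},Y)$ for $i\ge2$. If these vertices exist, then $w_s$ is an interpolant of the whole pair.

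\noindent\textbf{About (a).} The cases $\sigma=\lp$ and $\sigma=\nl$ are trivial, so let $\lp\lp\preceq\sigma$. First replace each loopless $x_i$ by a looped interpolant of $(\{x_i\},Y)$. Such $x_i$ are present only if $\nl\preceq\sigma$. After that, all $w_i$ can be chosen looped.

\noindent\textbf{About (b).} If $\rk\sigma$ is finite, then $\sigma'\preceq\sigma$. If $\rk\sigma=\omega+1$, then $\nl\nl\preceq\sigma$, so all $w_i$ exist. If $\rk\sigma=\omega$, then $\lp\nl\preceq\sigma$, and we can number the vertices so that $x_2,\dots,x_s$ are loops. Again all $w_i$ exist. In the last two cases single vertices are covered directly, because $\nl\preceq\sigma$.
\end{proof}

\subsection*{Upper and lower bounds}
If (Up) holds and some loopless vertex lies below a loop, then $(\nl,\emptyset)$ is loop-filled, so they all do. This leaves two cases.

\begin{proposition}\label{up}
\leavevmode
\begin{enumerate}[label=(\alph*)]
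\item If every loopless vertex lies below a loop, then \textup{(Up)} holds if and only if $\Gamma$ is a forest or upward directed.
\item If no loopless vertex lies below a loop, then \textup{(Up)} holds if and only if
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $L$ is a forest or upward directed,
\item either all loopless vertices are maximal or none is, and
\item there is an ordinal $2\le r\le\omega+2$ such that a finite antichain with at least two elements has an upper bound exactly if its rank is less than $r$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{About (a).} The pair $(\nl,\emptyset)$ is loop-filled by assumption, and this suffices if $\Gamma$ is a forest. If $\Gamma$ is upward directed, then every finite set has a looped upper bound. Conversely, assume (Up) and let $\Gamma$ not be a forest. Then some fork lies below a loop, so $(\lp\lp,\emptyset)$ is loop-filled. By Lemma~\ref{ind}(a), $\Gamma$ is upward directed.

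\noindent\textbf{About (b).} Assume (Up). The pair $(\lp\lp,\emptyset)$ gives (U1), the pair $(\nl,\emptyset)$ gives (U2), and Lemma~\ref{ind}(b) gives (U3). Conversely, let $(X',\emptyset)$ be a cut with midpoint $v$, and let $(X,\emptyset)$ be a cut with $\emptyset\ne X\preceq X'$. Then $X$ has an upper bound, by (U2) if $|X|=1$ and by (U3) otherwise. If $v$ is a loop, then $X'\subseteq L$ and $L$ is not a forest. So $X\subseteq L$, and (U1) provides a looped upper bound.
\end{proof}

\subsection*{Midpoints}
There are four pairs of basic patterns, which we call \emph{basic pairs}. The table gives their meaning; the pair $(\nl,\lp\lp)$ is dual to $(\lp\lp,\nl)$.
\begin{center}
\small
\begin{tabular}{@{}lp{4.7cm}p{5.3cm}@{}}\toprule
pair & occurs at $v$ if & is loop-filled if\\\midrule
$(\nl,\nl)$ & $v$ lies between two loopless vertices & a loop lies between any two comparable loopless vertices\\
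$(\lp\lp,\nl)$ & $v$ lies above a fork and below a loopless vertex & the loops below each loopless vertex form an upward directed set\\
$(\lp\lp,\lp\lp)$ & $v$ lies between two forks & a loop lies between any two forks $X<Y$ of loops\\\bottomrule
\end{tabular}
\end{center}
A two-sided cut is \emph{bare} if it has a midpoint, but no looped midpoint. Down-sets of pairs of ordinals refer to the product order.

\begin{definition}
$\Gamma$ is of \emph{type A} if every basic pair that occurs in $\Gamma$ is loop-filled.

$\Gamma$ is of \emph{type B} if the following hold:
\begin{enumerate}[label=(B\arabic*)]
\item neither $(\lp\lp,\nl)$ nor $(\nl,\lp\lp)$ occurs, while $(\lp\lp,\lp\lp)$ occurs, but at no loop;
\item $(\nl,\nl)$ does not occur, or it is loop-filled, or it is filled and occurs at no loop;
\item there is a down-set $\lambda$ of $\{2,3,\dots\}^2$ such that a two-sided cut $(X,Y)$ of loops has a midpoint exactly if $(|X|,|Y|)\in\lambda$.
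\end{enumerate}

$\Gamma$ is of \emph{type C} if the following hold:
\begin{enumerate}[label=(C\arabic*)]
\item $N$ contains a three-element chain, but no loop lies between two loopless vertices;
\item every basic pair that occurs at a loop is loop-filled;
\item there is a down-set $\fS$ of $\{1,2,\dots,\omega,\omega+1\}^2$ such that every bare cut has its rank in $\fS$, and every cut with rank in $\fS$ has a midpoint.
\end{enumerate}
\end{definition}

In type A the loops supply all midpoints that are needed. In type B each vertex between two forks is loopless, with a forest of loops below it and a dual forest of loops above it. These vertices act as the blocks of a covering design. In type C the rank $(1,1)$ belongs to $\fS$, so $N$ is a convex, densely ordered part of $\Gamma$.

\begin{proposition}\label{mid}
$\Gamma$ satisfies \textup{(Mid)} if and only if it is of type A, B, or C. The three types are mutually exclusive.
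\end{proposition}
\begin{proof}
Applying Lemma~\ref{ind}(a) first on one side and then on the other, we obtain:
\begin{itemize}
\item[$(*)$] a two-sided pair $(\sigma,\tau)$ is loop-filled if all basic pairs $(\alpha,\beta)$ with $\alpha\preceq\sigma$ and $\beta\preceq\tau$ are.
\end{itemize}
Hence type A implies (Mid). In type C, $(*)$ takes care of the pairs that occur at loops. Any other pair that occurs comes from a bare cut, and it is filled by (C3) and the monotonicity of the rank. In type B, condition (B1) leaves two kinds of two-sided cuts with a midpoint. Either both sides are single loopless vertices, or both consist of loops and no midpoint is looped. These are covered by (B2) and (B3).

Now assume (Mid). If there is no bare cut, then every basic pair that occurs does so at a loop, and $\Gamma$ is of type A. So assume that bare cuts exist. All their midpoints are loopless.

\noindent\textbf{Claim.} \emph{Let $v$ be a midpoint of a bare cut $(X,Y)$. If a loopless vertex lies above $v$, then there is a loopless $u$ with $X<u<v$, and dually.}

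Indeed, $(X,\nl)$ occurs at $v$ and is therefore filled. So the cut $(X,\{v\})$ has a midpoint $u$. This is also a midpoint of $(X,Y)$, and hence loopless.

\noindent\textbf{Case 1.} \emph{Some bare cut $(X,Y)$ has a midpoint $v$ that is comparable with no other loopless vertex.} Then $X$ and $Y$ consist of at least two loops each. Suppose that $(\lp\lp,\nl)$ is filled. Any two loops $x,x'$ below $v$ then have some $w$ with $\{x,x'\}\to w\to v$, and $w$ is again a loop below $v$. Iterating, we find a looped midpoint of $(X,Y)$, a contradiction. So $(\lp\lp,\nl)$ does not occur, and dually neither does $(\nl,\lp\lp)$. The pair $(\lp\lp,\lp\lp)$ occurs at $v$. By $(*)$ it is not loop-filled, so it occurs at no loop. This proves (B1). Conditions (B2) and (B3) are instances of (Mid).

\noindent\textbf{Case 2.} \emph{Otherwise.} By the Claim, every midpoint $v$ of a bare cut $(X,Y)$ satisfies $X<u<v<u'<Y$ for some loopless $u,u'$. No loop lies between $u$ and $v$, so $(\nl,\nl)$ is not loop-filled and occurs at no loop. This proves (C1), and (C2) is an instance of (Mid).

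Let $\fS$ be the down-set generated by the ranks of the bare cuts. Consider a cut of rank $(i,j)\le(\rk X,\rk Y)$, where $(X,Y)$ is bare with midpoint $v$. Let $\sigma=\nl$ if $i=1$, and let $\sigma$ be the pattern of $X$ otherwise. Define $\tau$ likewise from $j$ and $Y$. Because of $u$ and $u'$, the pair $(\sigma,\tau)$ occurs at $v$, so it is filled. By Lemma~\ref{ind}(b), applied on each side whose rank is not $1$, our cut has a midpoint. This proves (C3).

Finally, types B and C have bare cuts, while by $(*)$ type A has none. In type B there is a bare cut $(X,Y)$ of loops, with a midpoint $v$, say. Under (C3) the cut $(X,\{v\})$ would have a midpoint, contrary to (B1).
\end{proof}

We call $\Gamma$ \emph{capped} if $N\ne\emptyset$, every loopless vertex lies above a loop and below no loop, and $\Gamma$ is a dual forest or downward directed. The list below continues the one in Theorem~\ref{nontrans}.

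\begin{theorem}\label{main}
A countable transitive oriented graph with at least one loop is homomorphism homogeneous if and only if it or its dual is one of the following:
\begin{enumerate}[label=(\arabic*),start=3]
\item $P+m\cdot I_1$ or $P+m\cdot\bQ$, where $m\ge1$ and $P$ is a reflexive graph from class~\textup{(4)};
\item a graph of type A, B, or C in which every loopless vertex lies between two loops, and which is
\begin{itemize}
\item a disjoint union of chains, or
\item a downward directed forest, or
\item an upward directed dual forest, or
\item both upward and downward directed;
\end{itemize}
\item a capped graph in which all loopless vertices are maximal, $L$ is a forest, and for some $1\le k\le\omega$ no vertex lies above an antichain with more than $k$ elements, while every finite set of at most $k$ loops has an upper bound;
\item a capped graph of type A in which all loopless vertices are maximal and $L$ is upward directed;
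\item a capped graph of type C in which no loopless vertex is maximal and which satisfies \textup{(U1)} and \textup{(U3)}.
\end{enumerate}
\end{theorem}
\begin{proof}
In an HH graph, all or none of the loopless vertices lie below a loop, and all or none lie above a loop. Each listed class also has this property. So up to duality there are three situations, and in each we determine the HH graphs.

\noindent\textbf{Every loopless vertex lies between two loops.} This includes $N=\emptyset$. By Proposition~\ref{up}(a), its dual, and Proposition~\ref{mid}, the HH graphs are those of class (4). Here we use that a forest which is also a dual forest is a disjoint union of chains.

\noindent\textbf{$N\neq\emptyset$, and no loopless vertex is comparable with a loop.} By Lemma~\ref{split} and the previous situation, an HH graph belongs to class (3). Conversely, a local homomorphism of a graph from class (3) can be extended on $P$ and on each loopless component separately. For $P$ and for $I_1$ this is clear. A finite subset of a copy of $\bQ$ is either embedded into a copy of $\bQ$, or mapped monotonically onto a finite chain of loops. In both cases the map extends.

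\noindent\textbf{$N\neq\emptyset$, and every loopless vertex lies above a loop and below none.} By Propositions~\ref{up} and~\ref{mid}, $\Gamma$ is HH if and only if it is capped, satisfies (U1)--(U3), and is of type A, B, or C.

Suppose that all loopless vertices are maximal. Then there is no bare cut, so only type A is possible, and in (U3) we may assume $r\le\omega$. If $L$ is a forest, then no basic pair occurs, and (U3) is the condition on $k$ in class (5). If $L$ is upward directed, then (U3) holds with $r=\omega$, and we get class (6).

Suppose that no loopless vertex is maximal. Then $(\nl,\nl)$ occurs and is not loop-filled, which excludes type A. Moreover, $(\lp\lp,\nl)$ occurs at every loopless vertex above a fork, which excludes type B. We are left with class (7).
\end{proof}

\section{Polymorphism homogeneous oriented graphs}\label{sec:ph}

In the direct power $\Gamma^k$, arcs are defined coordinatewise. In particular, a tuple is looped if and only if all its entries are. Powers create many new forks, and this makes the parameters of Section~\ref{sec:trans} disappear.

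\begin{lemma}\label{phcrit}
A countable transitive oriented graph $\Gamma$ is PH if and only if every pair of patterns that occurs in some power of $\Gamma$ is filled in $\Gamma$, and is loop-filled in $\Gamma$ if it occurs at a loop.
\end{lemma}
\begin{proof}
The powers of $\Gamma$ are transitive oriented graphs. A projection $\pi$ satisfies $\pi[X]\preceq X$, and interpolants can be chosen coordinatewise. So a pair that is filled or loop-filled in $\Gamma$ has the same property in $\Gamma^k$. The converse follows from the diagonal embedding. Now apply Lemma~\ref{crit} to the powers.
\end{proof}

In the next theorem, $X$ and $Y$ range over finite, possibly empty sets with $X\to Y$.

\begin{theorem}\label{ph}
A countable oriented graph with at least one loop is polymorphism homogeneous if and only if it or its dual is one of the following:
\begin{enumerate}[label=(\roman*)]
\item $l\cdot I_1^\circ+m\cdot I_1$ or $l\cdot I_1^\circ+m\cdot C_3$, where $l\ge1$ and $m\ge0$;
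\item $P+m\cdot I_1$, where $m\ge0$ and $P$ is a reflexive poset in which every $(X,Y)$ has an interpolant;
\item a transitive graph in which every $(X,Y)$ has a looped interpolant;
\item a transitive graph in which all loopless vertices are maximal, and every $(X,Y)$ with $X\subseteq L$ has a looped interpolant;
\item a transitive graph in which no loopless vertex lies below a loop, and every $(X,Y)$ has an interpolant, which can be chosen looped if $X\subseteq L$.
\end{enumerate}
\end{theorem}
\begin{proof}
The powers of the graphs in (i) are again as in (i), and they are HH by Theorems~\ref{nontrans} and~\ref{main}. In the other cases we use Lemma~\ref{phcrit}. Case (iii) is immediate. In a power of $\Gamma$, the loopless tuples are isolated in case (ii), have no out-neighbours in case (iv), and lie below no loop in case (v). So the stated interpolants are all that the lemma requires.

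Now let $\Gamma$ be PH. For distinct vertices $a,b$, the tuples $(a,b)$ and $(b,a)$ are non-adjacent in $\Gamma^2$. They are both looped if $a,b\in L$, and both loopless otherwise.

Suppose that $\Gamma$ is not transitive. Then neither is $\Gamma^2$, so its components are tournaments by Theorem~\ref{nontrans}. Hence there are no $v$ and $a\ne b$ with $v\to\{a,b\}$. This excludes $C_3^\circ$, $S(2)$, and $T^\infty$, and leaves (i). From now on let $\Gamma$ be transitive. Put $V^-=V$ if some loopless vertex lies below a loop, and $V^-=L$ otherwise. Define $V^+$ dually.

\noindent\textbf{Claim 1.} \emph{If some loop is comparable with another vertex, then every $(X,Y)$ with $X\subseteq V^-$ and $Y\subseteq V^+$ has a looped interpolant.}

First suppose that $x<o$ and $p<y$ for some loops $o,p$. Choose $x$ and $y$ loopless whenever this is possible. In $\Gamma^4$ we have
\[
\{(x,o,p,p),(o,x,p,p)\}<(o,o,p,p)<\{(o,o,y,p),(o,o,p,y)\}.
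\]
The lower fork has the pattern $\nl\nl$ if $V^-\ne L$, and the pattern $\lp\lp$ otherwise. The same holds for the upper fork and $V^+$. The resulting two-sided pair and its two one-sided parts are loop-filled, and Lemma~\ref{ind}(a) gives the claim.

Otherwise we may assume by duality that all loops are minimal, and that $p<y$ with $p\in L$ and $y\in N$. Then $(\emptyset,\nl\nl)$ occurs at the loop $(p,p)$, so any two vertices have a looped lower bound. It follows that $V^-=L=\{p\}$ and $p\to V$. Thus $p$ is the required interpolant.

\noindent\textbf{Claim 2.} \emph{If $N$ contains a chain $x_1<\dots<x_5$, then every $(X,Y)$ has an interpolant.}

Indeed, $(x_3,x_3)$ lies between the loopless forks $\{(x_1,x_2),(x_2,x_1)\}$ and $\{(x_4,x_5),(x_5,x_4)\}$. So Lemma~\ref{ind}(b) applies.

We now go through Theorem~\ref{main}. Claim 2 excludes $P+m\cdot\bQ$ with $m\ge1$, because a loop and a loopless vertex have no common upper bound there. The graphs $P+m\cdot I_1$ with $m\ge0$ fall under (i) if $P$ is an antichain, and under (ii) otherwise, by Claim 1. By the same claim, the other graphs of class (4) fall under (iii), and classes (5) and (6) fall under (iv). By both claims, class (7) falls under (v).
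\end{proof}

\section{Finite homomorphism homogeneous oriented graphs}\label{sec:fin}

A finite graph is never of type C. So, in the finite case, only two conditions of our classification involve unboundedly many vertices: the condition on $k$ in class (5), and (B3). Each ranges over exponentially many sets. The way we test (B3) is modelled on the method of Lawler, Lenstra, and Rinnooy Kan \cite{LLR} for generating maximal independent sets.

\begin{theorem}\label{poly}
It is decidable in polynomial time whether a finite oriented graph, with loops allowed, is homomorphism homogeneous.
\end{theorem}
\begin{proof}
The graphs $m\cdot I_1$ and $m\cdot C_3$, and the finite graphs of Theorem~\ref{nontrans}, are recognized by inspecting their components. It remains to test the two conditions just mentioned, assuming the other requirements of the respective class. We use that the width of a finite forest is its number of maximal elements.

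\noindent\textbf{About class (5).} It suffices to test the least possible $k$, which is the largest width of the set of vertices below a vertex. For $k=1$ there is nothing to do. For $k\ge2$ we must check that every $k$-set of maximal elements of $L$ has an upper bound. No vertex bounds two such sets. So if we test them one after another, we reach a failure or the end after at most $|V|+1$ tests.

\noindent\textbf{About (B3).} Call $v$ a \emph{block} if it lies between two forks. By (B1), the vertices below a block $v$ form a forest of loops, and those above it form a dual forest of loops. Let $X_v$ be the set of maximal vertices below $v$. Put $a_v=|X_v|$, and let $b_v$ be the number of minimal vertices above $v$. Let $\lambda$ be the down-set of $\{2,3,\dots\}^2$ generated by the pairs $(a_v,b_v)$.

Call a pair $X\to Y$ of non-empty sets of loops \emph{due} if $|X|\le a_v$ and $|Y|\le b_v$ for some block $v$. Then (B3) holds if and only if every due pair has an interpolant.

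We first test all due pairs with $|X|,|Y|\le2$. Next, for each block $v$ and each loop $x$, let $Y^*$ be the set of minimal elements of $\{y\mid v<y,\ x\to y\}$. Note that $|Y^*|\le b_v$. If $Y^*\ne\emptyset$, we test the following due pairs:
\begin{enumerate}[label=(T\arabic*)]
\item $((X_v\setminus\{x'\})\cup\{x\},\,Y^*)$, for all $x'\in X_v$;
\item $(X_v\cup\{x\},\,Z)$, for all $q$-subsets $Z$ of $Y^*$. Here $q$ is the largest integer with $q\le|Y^*|$ and $(a_v+1,q)\in\lambda$. This test is made only if $q$ exists and $X_v\cup\{x\}$ is an antichain with $a_v+1$ elements.
\end{enumerate}
We also make the dual tests, and we stop at the first pair without an interpolant.

Only (T2) could take too long, and only if $q<|Y^*|$. In that case $(a_v+1,q+1)\notin\lambda$. A midpoint $w$ of $(X_v\cup\{x\},Z)$ is a block with $a_w\ge a_v+1$, so $b_w\le q$. Hence $w$ serves only one set $Z$, and (T2) ends after at most $|V|+1$ tests.

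To prove correctness, let $(X,Y)$ be a due pair without an interpolant, with $|X|+|Y|$ minimal. It is a cut with $|X|,|Y|\ge2$. If it is not caught by the first test, then we may assume by duality that $|X|\ge3$. Pick $x\in X$. By minimality, $(X\setminus\{x\},Y)$ has a midpoint $v$. This is a block, and $x$ is not below it.

Move each element of $X\setminus\{x\}$ up to an element of $X_v$, and each element of $Y$ down to an element of $Y^*$. We obtain $X'\subseteq X_v$ and $Y'\subseteq Y^*$ with $|X'|<|X|$ and $|Y'|\le|Y|$ such that $(X'\cup\{x\},Y')$ has no interpolant. In particular, $|Y'|\ge2$. If some $x'\in X_v$ is missing from $X'$ or lies below $x$, then (T1) fails for this $x'$. Otherwise $X'=X_v$, the set $X_v\cup\{x\}$ is an antichain with $a_v+1\le|X|$ elements, and $(a_v+1,|Y'|)\in\lambda$. So $q\ge|Y'|$, and (T2) fails for any $Z\supseteq Y'$.
\end{proof}

\section{Discussion}\label{sec:disc}

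Let us first compare Theorem~\ref{main} with two known cases. For $N=\emptyset$ only class (4) and type A remain, and we recover the HH reflexive posets of \cite{Mas07,CL}.

Next consider tournaments with at least one loop on $s\ge4$ vertices. The HH ones are chains. In class (4) both ends are loops. Either no two loopless vertices are consecutive, or there are exactly two loopless vertices and they are consecutive. This gives $F_s$ and $s-3$ chains, respectively, where $F_s$ is the Fibonacci number. The capped chain and its dual add two more. The total $F_s+s-1$ agrees with the count in \cite{Mas08}.

We now show that the parameters cannot be dispensed with. Let $\Phi(\Gamma)$ be the set of basic pairs that occur at loops. For type C, let $\fS(\Gamma)$ be the least down-set satisfying (C3), that is, the one generated by the ranks of the bare cuts. Given a set $\Phi$ of basic pairs, call a rank $(i,j)$ \emph{$\Phi$-free} if none of the following holds:
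\begin{itemize}
\item $2\le i<\omega$ and $(\lp\lp,\nl)\in\Phi$;
\item $2\le j<\omega$ and $(\nl,\lp\lp)\in\Phi$;
\item $2\le i,j<\omega$ and $(\lp\lp,\lp\lp)\in\Phi$.
\end{itemize}

\begin{proposition}\label{range}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every set of basic pairs is $\Phi(\Gamma)$ for some countable HH graph $\Gamma$ of type A.
\item For every non-empty down-set $\lambda$ of $\{2,3,\dots\}^2$ there is a countable HH graph of type B that satisfies \textup{(B3)} for this $\lambda$ only.
\item A pair $(\Phi,\fS)$ equals $(\Phi(\Gamma),\fS(\Gamma))$ for some countable HH graph $\Gamma$ of type C if and only if $(\nl,\nl)\notin\Phi$ and $\fS$ is generated by a non-empty set of $\Phi$-free ranks. In particular, every non-empty down-set $\fS$ arises.
\item For every $1\le k\le\omega$ there is a graph that belongs to class \textup{(5)} for this $k$ only.
\end{enumerate}
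\end{proposition}
\begin{proof}
\textbf{About (a) and (c).} In type C we have $(\nl,\nl)\notin\Phi(\Gamma)$ by (C1). Let $(X,Y)$ be a bare cut with midpoint $v$. If its rank were not $\Phi(\Gamma)$-free, then by Lemma~\ref{ind}(a) one of $(X,\{v\})$, $(\{v\},Y)$, and $(X,Y)$ would have a looped midpoint. This is impossible, so the conditions in (c) are necessary.

For the constructions, let $\Phi$ be a set of basic pairs and $R$ a set of $\Phi$-free ranks, with $R=\emptyset$ if $(\nl,\nl)\in\Phi$. Put $A_\nl=I_1$ and $A_{\lp\lp}=2\cdot I_1^\circ$. Put
\[
B_1=\bQ,\qquad B_k=k\cdot I_1^\circ\ \ (2\le k<\omega),\qquad B_\omega=I_1^\circ+\bQ,\qquad B_{\omega+1}=2\cdot\bQ,
\]
and let
\[
\Gamma=I_1^\circ\oplus\Bigl(\sum_{(\alpha,\beta)\in\Phi}(A_\alpha\oplus I_1^\circ\oplus A_\beta)+\sum_{(i,j)\in R}(B_i\oplus\bQ\oplus B_j)\Bigr)\oplus I_1^\circ .
\]
Every two-sided cut lies in a single summand. In a summand of the first kind it has a looped midpoint. In $B_i\oplus\bQ\oplus B_j$ it is bare of rank at most $(i,j)$, and this rank is attained.

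Basic pairs occur at no loops other than the middle loops of the first summands, so $\Phi(\Gamma)=\Phi$. No cut $(X,Y)$ in $B_i\oplus\bQ\oplus B_j$ satisfies $X\preceq\alpha$ and $Y\preceq\beta$ for a pair $(\alpha,\beta)\in\Phi$. This is because $(\nl,\nl)\notin\Phi$, the rank $(i,j)$ is $\Phi$-free, and only the $B_k$ with $2\le k<\omega$ contain forks of loops. So all pairs in $\Phi$ are loop-filled, and $\Gamma$ belongs to class (4). It is of type A if $R=\emptyset$. Otherwise it is of type C, and $R$ generates $\fS(\Gamma)$.

\noindent\textbf{About (b).} Take countably infinite antichains of loops $A<B$. For all $X\subseteq A$ and $Y\subseteq B$ with $(|X|,|Y|)\in\lambda$, add a loopless vertex $v_{X,Y}$ that lies above exactly $X$ and below exactly $Y$. Finally add a least and a greatest loop. The two-sided cuts of loops are the pairs of finite subsets of $A$ and $B$ with at least two elements each. Such a cut has a midpoint exactly if its size is in $\lambda$. Condition (B1) holds and $(\nl,\nl)$ does not occur. So the graph is of type B and belongs to class (4).

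\noindent\textbf{About (d).} Put a countably infinite antichain $A$ of loops above a single loop. Add one maximal loopless vertex above each non-empty finite subset of $A$ with at most $k$ elements.
\end{proof}

\begin{remark}
Carry out the construction for (b) with $|A|=s+1$, $|B|=2$, and $\lambda=\{2,\dots,s\}\times\{2\}$, where $s\ge2$. Then delete one vertex $v_{X,B}$ with $|X|=s$. The resulting finite graph is not HH. However, $(X,B)$ is the only cut that violates Lemma~\ref{crit}, so every local homomorphism with fewer than $s+2$ vertices in its domain extends to any one further vertex. Thus there is no bound on the size of minimal obstructions, and Theorem~\ref{poly} cannot be obtained by examining small subgraphs.
\end{remark}

\section{Concluding remarks}

Theorems~\ref{nontrans}, \ref{main}, and~\ref{ph}, together with \cite{PPP}, determine all countable HH and all countable PH digraphs with an antisymmetric arc relation. As in the classifications of posets and of loopless oriented graphs, the transitive classes are described by order-theoretic axioms, and not up to isomorphism. Already class (4) contains all countable reflexive chains and lattices.

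Countability enters through Lachlan's theorem, through the uniqueness of dense chains, and through the passage from one-point extensions to endomorphisms. Our methods do not settle the uncountable case. Antisymmetry cannot be dropped from Theorem~\ref{poly} unless $\mathrm{P}=\mathrm{NP}$, by \cite{RS}.

\end{document}
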